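# A short proof of Gaussian universality for polynomials of high-dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Austern and Orbanz proved nearly matching upper and lower bounds on the Kolmogorov distance between a polynomial of independent random vectors and the same polynomial of Gaussian vectors. We give short, self-contained proofs of both bounds, with no loss in the dependence on sample size, degree or dimension. The original upper bound rests on the Carbery–Wright inequality, whose standard proofs use convex localisation. We prove the Gaussian case of that inequality in about a page, by induction on the degree. For the lower bound, we replace Fourier expansions and non-uniform Berry–Esseen estimates by a comparison of two polynomials that differ in one sign. This argument also removes the growth restriction on the degree.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent random vectors in $\mathbb R^d$, and let $Z_1,\dots,Z_n$ be independent Gaussian vectors with the same means and covariances. Gaussian universality for a function $q$ is the statement that

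$$q(X_1,\dots,X_n)\;\approx\;q(Z_1,\dots,Z_n)\qquad\text{in distribution.}$$

Huang, Austern and Orbanz [3] quantify this for multilinear polynomials of degree $m$, where $m$ and $d$ may grow with $n$. They also show that their rate is nearly optimal.

Lindeberg's swapping argument is only a small part of the work behind these results. The upper bound needs a sharp anti-concentration inequality, which [3] imports from Carbery and Wright [2]. The lower bound takes several appendices of Fourier analysis and moment computations. This note asks:

*How much of this machinery do the bounds need?*

Very little, it turns out. We prove:

1. the main theorem of [3], a non-uniform upper bound for multilinear polynomials (Theorem 1);
2. its extension to approximately polynomial functions (Theorem 2);
3. the nearly matching lower bound (Theorem 3).

These are Theorems 1, 2 and 4 of [3]. The proofs use only textbook probability and the mean value property of holomorphic functions. There are two simplifications.

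- **Anti-concentration by differentiation.** On a random ellipse, a Gaussian polynomial becomes a trigonometric polynomial. A one-variable estimate then shows that a polynomial is rarely much smaller than its gradient, when each is measured against its own $L_2$ norm. Adding logarithms over $m$ differentiations gives the Carbery–Wright bound $Cm\varepsilon^{1/m}$.
- **A lower bound with no Gaussian computation.** We exhibit two multilinear polynomials that have the same law on Gaussian inputs but visibly different laws on the data. One of them must be badly approximated. Since both are already multilinear, the comparison in [3] between a polynomial and its multilinear reparameterisation is not needed.

### 1.1 Related work

*Lindeberg's principle.* Swapping arguments for multilinear forms go back to Rotar [16]. Mossel, O'Donnell and Oleszkiewicz [12] combined them with the Carbery–Wright inequality, and [3] extends this to vectors. The swapping step in Appendix A.2 and the deduction of Theorem 2 are condensed versions of the arguments in [3, 12], and we claim no novelty for them.

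*Anti-concentration.* The proofs in [2, 13] cover all log-concave measures and rely on localisation. Lovett [11] gave an elementary Gaussian proof by induction on the degree, but its dependence on the degree is too weak to yield Theorem 1. Tu and Boczar [18] treat non-negative quadratics.

Comparing a polynomial with its gradient by rotating a pair of Gaussians is Kane's idea [5, 6, 7]. Kelley and Meka [9] iterate Kane's estimate over successive derivatives, using a union bound. Our Lemma 5 is classical in substance. It is a case of the weak-type inequality of Boole, Kolmogorov and Loomis, proved by a standard harmonic-function argument [8, 10]. The bound on the weight in Lemma 6 is the Maurey–Pisier argument [15].

What we add is that weight, which brings $L_2$ norms into Kane's comparison, and an induction on logarithmic moments, which avoids the union bound. We do not know of an earlier elementary proof of the full bound $Cm\varepsilon^{1/m}$.

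*Lower bounds.* The example in [3], inspired by Senatov [17], adds a small heavy-tailed average to the $m$-th power of another average. Huang and Orbanz [4] sharpen the case $m=2$, quoting the lower bound from [3]. We keep the shape of this example. We also borrow from Kane's discussion of the invariance principle in [6], which perturbs a multilinearised even power of an average of signs by one small extra variable and uses that the result is bounded below on the cube. Here the perturbation is spread over $n$ i.i.d. summands, and the sign comparison gives a bound that is uniform in $n$ and $m$.

## 2. Main results

Write $X=(X_1,\dots,X_n)$ and $Z=(Z_1,\dots,Z_n)$. The $X_i$ are independent and square integrable, but need not be identically distributed. The vectors $Z_i\sim\mathcal N(\mathbb E X_i,\operatorname{Var}X_i)$ are independent of each other and of $X$. Throughout, $\nu\in(2,3]$, and $C$ is an absolute constant that may change from line to line. The Kolmogorov distance is

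$$d_K(U,U')=\sup_t\,|\mathbb P(U\le t)-\mathbb P(U'\le t)|.$$

### 2.1 Universality of multilinear polynomials

Let $q:(\mathbb R^d)^n\to\mathbb R$ be a polynomial of degree at most $m$ that is *multilinear*, meaning affine in each vector argument $x_i$. Let $\partial_iq$ be its gradient in $x_i$, and put $W_i=(X_1,\dots,X_{i-1},0,Z_{i+1},\dots,Z_n)$. Assume that $\sigma^2=\operatorname{Var}q(X)>0$, and define

$$M_{\nu;i}=\big\|\partial_iq(W_i)^\top(X_i-\mathbb EX_i)\big\|_{L_\nu},\qquad L=\sigma^{-\nu}\sum_{i=1}^nM_{\nu;i}^\nu .$$

**Theorem 1 (Multilinear polynomials).** *The variables $q(X)$ and $q(Z)$ have the same mean and variance. For all $n,m,d\in\mathbb N$ and $t\in\mathbb R$,*

$$\left|\mathbb P\Big(\frac{q(X)-\mathbb Eq(X)}{\sigma}\le t\Big)-\mathbb P\Big(\frac{q(Z)-\mathbb Eq(X)}{\sigma}\le t\Big)\right|\le Cm\left(\frac{L}{(1+t^2)^{\nu/2}}\right)^{\frac1{\nu m+1}}.$$

### 2.2 Approximately polynomial functions

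The bound survives a small perturbation in $L_2$.

**Theorem 2 (Approximate polynomials).** *Let $f:(\mathbb R^d)^n\to\mathbb R$ be measurable, and put $\eta=\|f(X)-q(X)\|_{L_2}/\sigma$. Then*

$$d_K\big(f(X),q(Z)\big)\le Cm\Big(\eta^{\frac2{2m+1}}+L^{\frac1{\nu m+1}}\Big).$$

### 2.3 Nearly matching lower bound

As in [3], let $\mathbf X_i=(X_i^{\otimes j}-\mathbb EX_i^{\otimes j})_{j\le m}$ be the augmented data vectors, and let $\Xi=(\xi_i)_{i\le n}$ be their Gaussian surrogates.

**Theorem 3 (Lower bound).** *Let $m\ge2$ be even and $n\ge6$. There are a law $\mu$ on $\mathbb R^2$ and a symmetric multilinear polynomial $p^*$ of degree at most $m$ such that, for i.i.d. $X_i\sim\mu$,*

$$\tfrac1{1200}\,n^{-\frac{\nu-2}{2\nu m}}\;\le\;d_K\big(p^*(X),p^*(Z)\big)\;\le\;Cm\,n^{-\frac{\nu-2}{2\nu m+2}}.$$

*The same bounds hold for $d_K\big(p^*(X)-\mathbb Ep^*(X),\,q^*(\Xi)\big)$, where $q^*$ is a multilinear polynomial with $q^*(\mathbf X)=p^*(X)-\mathbb Ep^*(X)$. Moreover, both coordinates of $X_1$ have $L_\nu$ norm at most $1$, and $p^*$ satisfies $L\le3^{\nu m}n^{-(\nu-2)/2}$.*

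In this example the distance is at least $L^{1/(\nu m)}/3600$. Hence the exponent $1/(\nu m+1)$ in Theorem 1 cannot be raised above $1/(\nu m)$. The assumption $m=o(\log n)$ of [3] is not needed. A remark in Appendix D extends the result to odd $m\ge3$.

# Appendices

Appendix A proves the anti-concentration inequality and Theorem 1. Appendix B deduces Theorem 2. Appendix C constructs the example for Theorem 3, and Appendix D proves its bounds.

## A. Proof of Theorem 1

### A.1 Anti-concentration of Gaussian polynomials

Let $G$ be a standard Gaussian vector of any finite dimension. For a non-zero polynomial $F$, scalar or vector valued, write

$$\|F\|=\big(\mathbb E|F(G)|^2\big)^{1/2},\qquad \rho(F)=\frac{\|F\|}{|F(G)|},$$

where $|\cdot|$ is the Euclidean norm. The random variable $\rho(F)$ is almost surely finite. We must show that it is rarely large.

**Proposition 4 (Gaussian Carbery–Wright inequality).** *For every non-zero real polynomial $p$ of degree at most $m$, where $m\ge1$, and every $\varepsilon>0$,*

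$$\mathbb P\big(|p(G)|\le\varepsilon\|p\|\big)\le Cm\,\varepsilon^{1/m}.$$

We begin on the circle.

**Lemma 5.** *Let $T$ be a real trigonometric polynomial of degree at most $m$, and let $\Theta$ be uniform on $[0,2\pi]$. For $u>0$,*

$$\mathbb P\big(|T'(\Theta)|>u\,|T(\Theta)|\big)\le 4m/u .$$

*Proof.* Assume $T\not\equiv0$ and put $z=e^{\mathrm i\theta}$. Then $z^mT(\theta)$ is a polynomial in $z$ of degree at most $2m$. On the unit circle, $|z-\alpha|=|1-\bar\alpha z|$, and also $|z-\alpha|=|\alpha|\,|1-z/\alpha|$ if $\alpha\neq0$. Factorising therefore gives

$$|T(\theta)|=c\prod_{j=1}^{2m}|1-a_jz|\qquad\text{with }|a_j|\le1 .$$

Take the logarithmic derivative in $\theta$. Except at finitely many points,

$$\frac{T'(\theta)}{T(\theta)}=\operatorname{Im}H(z),\qquad\text{where }H(z)=\sum_{j=1}^{2m}\frac1{1-a_jz}.$$

In the open unit disc, $\operatorname{Re}H>0$. The rational function $R=H/(H+u)$ is thus bounded by $1$ there, so it has no pole on the closed disc. Its real part

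$$\operatorname{Re}R=\frac12+\frac{|H|^2-u^2}{2|H+u|^2}$$

is non-negative on the closed disc, and is at least $1/2$ wherever $|H|\ge u$. By the mean value property,

$$\tfrac12\,\mathbb P\big(|H(e^{\mathrm i\Theta})|\ge u\big)\le R(0)=\frac{2m}{2m+u}\le\frac{2m}u.\qquad\square$$

The next lemma compares a polynomial with its gradient. Put $K=64\pi$.

**Lemma 6.** *Let $p$ be non-constant of degree at most $m$, and let $\zeta=(\rho(p)-1)/\rho(\nabla p)$. Then $\mathbb P(\zeta>u)\le Km/u$ for all $u>0$.*

*Proof.* Scale $p$ so that $\|\nabla p\|=1$. Then

$$\zeta=\big(\|p\|-|p(G)|\big)\,\frac{|\nabla p(G)|}{|p(G)|}.$$

Let $G'$ be an independent copy of $G$, and define

$$T(\theta)=p(G\cos\theta+G'\sin\theta),\qquad w=\max_\theta\big(\|p\|-|T(\theta)|\big)_+ .$$

Rotating the pair $(G,G')$ preserves its law, shifts the argument of $T$, and leaves $w$ unchanged. Hence the law of $(w,T(\theta),T'(\theta))$ does not depend on $\theta$. Averaging over $\theta$ and applying Lemma 5 conditionally on $(G,G')$ gives

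$$\mathbb P\big(w\,|T'(0)|>\tfrac u2|T(0)|\big)\le 8m\,\mathbb E[w]/u .$$

Given $G$, the derivative $T'(0)=\nabla p(G)^\top G'$ is centred normal with variance $|\nabla p(G)|^2$. So $|T'(0)|\ge|\nabla p(G)|/2$ with conditional probability at least $1/2$. Since $T(0)=p(G)$ and $w\ge\|p\|-|p(G)|$, we obtain

$$\mathbb P(\zeta>u)\le16m\,\mathbb E[w]/u .$$

It remains to show that $\mathbb Ew\le4\pi$. Let $J=\int_0^{2\pi}|T'(\theta)|\,d\theta$, which bounds the difference of any two values of $T$. Each $T'(\theta)$ has $L_2$ norm $\|\nabla p\|=1$, so $\|J\|_{L_2}\le2\pi$. As $T(\pi/2)=p(G')$ is independent of $G$, for every $\theta$ we have

$$\|p\|=\mathbb E\big[T(\tfrac\pi2)^2\,\big|\,G\big]^{1/2}\le|T(0)|+\mathbb E[J^2\,|\,G]^{1/2}\le|T(\theta)|+J+\mathbb E[J^2\,|\,G]^{1/2}.$$

Thus $w\le J+\mathbb E[J^2\,|\,G]^{1/2}$, and $\mathbb Ew\le2\|J\|_{L_2}\le4\pi$. $\square$

*Proof of Proposition 4.* Write $\log_+x=\log\max(x,1)$ and fix $t\ge2$. We show by induction on $m\ge0$ that every non-zero $p$ of degree at most $m$ satisfies

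$$\mathbb E\log_+\frac{\rho(p)}{t^m}\le\frac{2Km^2}t. \tag{1}$$

If $p$ is constant, then $\rho(p)=1$ and (1) is clear. Otherwise, let $p_j$ run over the non-zero partial derivatives of $p$, and put $\lambda_j=\|p_j\|^2/\|\nabla p\|^2$. These weights sum to $1$, and $\rho(\nabla p)^{-2}=\sum_j\lambda_j\rho(p_j)^{-2}$. By the AM–GM inequality,

$$\rho(\nabla p)\le\prod_j\rho(p_j)^{\lambda_j}.$$

Either $\rho(p)\le2\le t^m$, or $\rho(p)\le2(\rho(p)-1)=2\zeta\rho(\nabla p)$. In both cases,

$$\log_+\frac{\rho(p)}{t^m}\le\log_+\frac{2\zeta}t+\sum_j\lambda_j\log_+\frac{\rho(p_j)}{t^{m-1}}.$$

By Lemma 6, the first term on the right has expectation

$$\int_1^\infty\mathbb P(\zeta>ts/2)\,\frac{ds}s\le\frac{2Km}t .$$

By induction, the sum has expectation at most $2K(m-1)^2/t$. Since $m+(m-1)^2\le m^2$, this proves (1).

Now take $t=\varepsilon^{-1/m}/e$. On the event $|p(G)|\le\varepsilon\|p\|$ we have $\log_+(\rho(p)/t^m)\ge m$. If $t\ge2$, Markov's inequality and (1) bound the probability of this event by

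$$2Km/t=2eK\,m\,\varepsilon^{1/m}.$$

If $t<2$, this bound exceeds $1$ and holds trivially. $\square$

### A.2 The swapping argument

*Proof of Theorem 1.* Shift and scale $q$ so that $\mathbb Eq(X)=0$ and $\sigma=1$. Define

$$A_i=q(W_i)+\partial_iq(W_i)^\top\mathbb EX_i,\quad D_i=\partial_iq(W_i)^\top(X_i-\mathbb EX_i),\quad D_i'=\partial_iq(W_i)^\top(Z_i-\mathbb EX_i).$$

These are square integrable, by independence and multilinearity. Replacing the arguments of $q$ one at a time gives

$$\mathbb E\psi(q(X))-\mathbb E\psi(q(Z))=\sum_{i=1}^n\mathbb E\big[\psi(A_i+D_i)-\psi(A_i+D_i')\big] \tag{2}$$

for every measurable $\psi$ of at most quadratic growth. Given $W_i$, the term $A_i$ is constant, and $D_i$ and $D_i'$ are centred with equal variance. Taking $\psi(x)=x$ and $\psi(x)=x^2$ in (2) shows that $q(Z)$ has mean $0$ and variance $1$.

We may now assume $L<\infty$. Given $W_i$, the variable $D_i'$ is Gaussian, so Jensen's inequality yields

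$$\mathbb E|D_i'|^\nu\le2\,\mathbb E\big[\mathbb E[D_i^2\,|\,W_i]^{\nu/2}\big]\le2M_{\nu;i}^\nu .$$

Fix a smooth non-increasing function $\psi_0$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. For $\delta>0$ and $s\in\mathbb R$, let $\psi(x)=\psi_0((x-s)/\delta)$. Its second-order Taylor remainder at an increment $y$ is at most

$$C\min\big(|y/\delta|^2,|y/\delta|^3\big)\le C|y/\delta|^\nu .$$

Expand both terms of the $i$-th summand in (2) around $A_i$. The terms of order at most two cancel in expectation, so (2) is at most $CL\delta^{-\nu}$ in absolute value. The choices $s=t-\delta$ and $s=t$ bound the indicator of $(-\infty,t]$ from below and above. Therefore

$$|\mathbb P(q(X)\le t)-\mathbb P(q(Z)\le t)|\le CL\delta^{-\nu}+\mathbb P(|q(Z)-t|\le\delta).$$

The variable $q(Z)-t$ is a polynomial of degree at most $m$ in a standard Gaussian vector, with $L_2$ norm $\tau=\sqrt{1+t^2}$. By Proposition 4,

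$$\mathbb P(|q(Z)-t|\le\delta)\le Cm(\delta/\tau)^{1/m}. \tag{3}$$

Choose $\delta=\tau\,(L/\tau^\nu)^{m/(\nu m+1)}$, or let $\delta\downarrow0$ if $L=0$. Both terms are then at most $Cm(L/\tau^\nu)^{1/(\nu m+1)}$. $\square$

## B. Proof of Theorem 2: Approximate polynomials

Apply the same shift and scaling to $f$ and $q$, so that $\mathbb Eq(X)=0$ and $\sigma=1$. We may assume $0<\eta<\infty$. For $\delta>0$, Markov's inequality gives

$$\mathbb P(q(X)\le t-\delta)-\frac{\eta^2}{\delta^2}\;\le\;\mathbb P(f(X)\le t)\;\le\;\mathbb P(q(X)\le t+\delta)+\frac{\eta^2}{\delta^2}.$$

By Theorem 1, replacing $q(X)$ by $q(Z)$ costs at most $CmL^{1/(\nu m+1)}$. By (3), then replacing $t\pm\delta$ by $t$ costs at most $Cm\delta^{1/m}$. Take $\delta=\eta^{2m/(2m+1)}$. $\square$

## C. Construction for Theorem 3

**The data.** Let $B_i\sim\text{Bernoulli}(1/n)$, and let $Y_i$ be uniform on $\{-1,1\}$, all independent. Set

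$$X_i=(V_i,Y_i),\qquad V_i=n^{1/\nu}(B_i-1/n).$$

Then $X_i$ is centred, and $\mathbb E|V_i|^\nu\le(1-1/n)+n^{1-\nu}\le1$.

**The polynomials.** Expand $(n^{-1/2}\sum_iy_i)^m$ and reduce every exponent modulo $2$. This gives a symmetric multilinear polynomial $h(y)=\sum_Ic_I\prod_{j\in I}y_j$ of degree at most $m$, which agrees with the original on $\{-1,1\}^n$. For $x_i=(v_i,y_i)$, define

$$p_\pm(x)=\pm\,n^{-1/2}\sum_iv_i+h(y).$$

With $\delta=n^{-(\nu-2)/(2\nu)}$, $B=\sum_iB_i$ and $S=n^{-1/2}\sum_iY_i$, we have

$$p_\pm(X)=\pm\,\delta(B-1)+S^m. \tag{4}$$

The polynomial $p^*$ will be one of $p_+$ and $p_-$. We record the facts about signs that the proof uses. Part (iii) is Bonami's lemma [1], with its usual proof [14].

**Lemma 7.** *Let $n\ge6$.*

(i) *$\mathbb P(|S|<r)\ge r/8$ whenever $2n^{-1/2}\le r\le1$.*

(ii) *$\operatorname{Var}(S^m)\ge1$ for even $m\ge2$.*

(iii) *If $F$ is multilinear of degree at most $k$ in independent variables, each a uniform sign or a standard normal, then $\mathbb EF^4\le9^k(\mathbb EF^2)^2$.*

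*Proof.* (i) The variable $S$ lives on a lattice of spacing $2n^{-1/2}$, and its point masses do not increase with distance from $0$. The interval $(-2,2)$ has mass at least $3/4$ by Chebyshev's inequality, and contains at most $3\sqrt n$ lattice points. The interval $(-r,r)$ contains at least $r\sqrt n-1\ge r\sqrt n/2$ of them, and these are the heaviest. Its mass is thus at least $\frac34\cdot\frac r6$.

(ii) Since $(S^m-S^2)(S^2-1)\ge0$ and $\mathbb ES^2=1$, we have $\operatorname{Cov}(S^m,S^2)\ge\operatorname{Var}(S^2)$. By Cauchy–Schwarz, $\operatorname{Var}(S^m)\ge\operatorname{Var}(S^2)=2-2/n\ge1$.

(iii) Induct on the number of variables. Write $F=F_0+yF_1$, where $y$ is the last variable and $F_1$ has degree at most $k-1$. Put $a=\mathbb EF_0^2$ and $b=\mathbb EF_1^2$, so that $\mathbb EF^2=a+b$. By Cauchy–Schwarz and induction,

$$\mathbb EF^4\le\mathbb EF_0^4+6\,\mathbb E[F_0^2F_1^2]+3\,\mathbb EF_1^4\le9^k(a^2+2ab+b^2).\qquad\square$$

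## D. Proof of Theorem 3: Nearly matching bounds

Put $\Delta_\pm=d_K(p_\pm(X),p_\pm(Z))$ and $r=\delta^{1/m}=n^{-(\nu-2)/(2\nu m)}$. Note that $1\ge r\ge n^{-1/12}\ge2n^{-1/2}$ for $n\ge6$.

**Lower bound.** The two coordinates of $Z_i$ are independent centred Gaussians. Changing the sign of all first coordinates preserves the law of $Z$, so $p_+(Z)$ and $p_-(Z)$ have the same law.

By (4), and because $m$ is even, $p_+(X)\ge-\delta$ always. On the other hand, $p_-(X)<-\delta$ whenever $B=3$ and $|S|<r$. The triangle inequality and Lemma 7(i) give

$$\Delta_++\Delta_-\;\ge\;\mathbb P(p_-(X)<-\delta)-\mathbb P(p_+(X)<-\delta)\;\ge\;\mathbb P(B=3)\,\frac r8 .$$

Here $\mathbb P(B=3)=\binom n3n^{-3}(1-1/n)^{n-3}\ge1/(27e)$. Let $p^*$ be whichever of $p_\pm$ has the larger distance. That distance is at least $r/(432e)\ge r/1200$.

**Upper bound.** By (4) and Lemma 7(ii), $\sigma^2\ge\operatorname{Var}(S^m)\ge1$. Let $h_i=\partial h/\partial y_i$, evaluated at the second coordinates of $W_i$. Then

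$$\partial_ip_\pm(W_i)^\top X_i=\pm\,n^{-1/2}V_i+Y_ih_i .$$

Distinct multilinear monomials are orthonormal, and $h$ is symmetric. Hence

$$\mathbb Eh_i^2=\sum_{I\ni i}c_I^2=\frac1n\sum_I|I|\,c_I^2\le\frac mn\operatorname{Var}(S^m)\le\frac{m\sigma^2}n .$$

Lemma 7(iii) gives $\|h_i\|_{L_\nu}\le\|h_i\|_{L_4}\le3^{(m-1)/2}\|h_i\|_{L_2}$, and so

$$M_{\nu;i}\le n^{-1/2}\big(1+3^{(m-1)/2}\sqrt m\,\sigma\big)\le3^m\sigma n^{-1/2}.$$

Thus $L\le3^{\nu m}n^{-(\nu-2)/2}$. Theorem 1 now yields $\Delta_\pm\le Cm\,n^{-(\nu-2)/(2\nu m+2)}$.

**Augmented vectors.** Since $X_i$ is centred, the first block of $\mathbf X_i$ is $X_i$, and the first block of $\xi_i$ has the law of $Z_i$. Let $q^*$ be the polynomial $p^*-\mathbb Ep^*(X)$ applied to these first blocks. It is multilinear, it satisfies $q^*(\mathbf X)=p^*(X)-\mathbb Ep^*(X)$, and $q^*(\Xi)$ has the law of $p^*(Z)-\mathbb Ep^*(X)$. The two distances in the theorem are therefore equal. $\square$

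**Remark (An explicit sign, and odd degrees).** A few more lines show that $p^*=p_+$ works for every $m\ge2$, with a smaller absolute constant in the lower bound and for $n$ above an absolute threshold. For odd $m$ we have $\operatorname{Var}(S^m)=\mathbb ES^{2m}\ge1$, so the upper bound is unchanged.

For the lower bound, write $p_+(Z)=U+\delta'g$, where $\delta'=\delta\sqrt{1-1/n}$. Here $g$ is standard normal, and $U$ is an independent Gaussian polynomial of degree at most $m$ with variance $\operatorname{Var}(S^m)\ge1$. The normal density satisfies $\varphi(x)=\int_{|x|}^\infty u\varphi(u)\,du$. By Proposition 4, the density of $p_+(Z)$ at any point $t$ is therefore

$$\frac1{\delta'}\int_0^\infty\mathbb P(|U-t|\le\delta'u)\,u\varphi(u)\,du\;\le\;\frac{C_1mr}\delta$$

for an absolute constant $C_1\ge1$. Let $s=1/(256C_1)$, and let $\mathcal I$ be the open interval with centre $-\delta$ and radius $s^m\delta$. Then

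$$\mathbb P(p_+(Z)\in\mathcal I)\le2C_1ms^mr\le4C_1s^2r=sr/64 .$$

Once $sn^{5/12}\ge2$, equation (4) and Lemma 7(i) give

$$\mathbb P(p_+(X)\in\mathcal I)\ge\mathbb P(B=0)\,\mathbb P(|S|<sr)\ge sr/32 .$$

Hence $\Delta_+\ge sr/128$.
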